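\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{Thmuncount}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\orb}{Orb}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

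\begin{document}

\title{Sets with dense orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the density of the orbit of a set $C$ forces an operator $T$ on a Banach space to be hypercyclic. We prove that it does if $C$ is compact, consists of cyclic vectors, and lies in the orbit of one vector under a commutative algebra containing $T$. No group structure and no invertibility are assumed. The proof extends the winding number argument of Charpentier, Ernst and Menet. It also shows that an operator is supercyclic whenever a finite-dimensional subspace of this kind has dense orbit. Finally, in every separable infinite-dimensional Banach space, we determine the sets which force hypercyclicity for all operators. This solves a problem of Charpentier and Ernst.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

\subsection{Introduction}

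Throughout, $X\neq\{0\}$ is a complex Banach space, $L(X)$ is its algebra of bounded operators and $\T$ is the unit circle. For $T\in L(X)$ and $C\subset X$ we write
$$\orb(C,T)=\{T^nc:\ c\in C,\ n\geq 0\}.$$
A vector $x$ is \emph{hypercyclic} if $\orb(x,T)$ is dense, \emph{supercyclic} if $\orb(\C x,T)$ is dense, and \emph{cyclic} if $\orb(x,T)$ has dense linear span. An operator is called hypercyclic or supercyclic when it has such a vector. The book \cite{BM} is our general reference.

Several classical theorems say that an operator is hypercyclic as soon as a suitable set has dense orbit. Ansari \cite{Ansari} proved this for the operator $S^p$ and the set $\{x,Sx,\dots,S^{p-1}x\}$. Costakis \cite{Costakis} and Peris \cite{Peris} treated all finite sets. Le\'on-Saavedra and M\"uller \cite{LM} treated the circle $\T x$. Conejero, M\"uller and Peris \cite{CMP} treated the arc $\{T_tx:0\leq t\leq 1\}$, where $(T_t)$ is a $C_0$-semigroup and $T=T_1$. Shkarin \cite{Shkarin} and Matheron \cite{Matheron} then gave abstract versions, in which a compact group, or a semigroup with a compact quotient, is part of the data. For sets of scalar multiples, Charpentier, Ernst and Menet showed that no such structure has to be given in advance.

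\begin{Thmuncount}[\textbf{Charpentier-Ernst-Menet Theorem} \cite{CEM}]
Let $X$ be infinite-dimensional, $T\in L(X)$, $x\in X$, and let $\Gamma\subset\C$ be non-empty, bounded and bounded away from $0$.
\begin{enumerate}
\item If $\orb(\Gamma x,T)$ is dense, then $x$ is hypercyclic.
\item If $\Gamma\T$ is nowhere dense in $\C$ and $\orb(\Gamma x,T)$ is somewhere dense, then $x$ is hypercyclic.
\end{enumerate}
\end{Thmuncount}

Their proof of (1) has two steps. If $x$ is not hypercyclic, the positive multiples of $x$ in the closure of $\orb(\T x,T)$ form a progression $b^{\Z}x$. This yields a continuous map $\Lambda$ from $\spn\orb(x,T)\setminus\{0\}$ to $\T$. The winding number of $\Lambda$ along a closed polygon through $x,Tx,\dots,T^nx$ then gives a contradiction.

The first step depends on the order structure of the scalars, and on their invertibility. Both are lost for a set as simple as the segment $[x,Tx]$, whose orbit is the polygonal line through the points $T^nx$.

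\begin{question}
Let $C$ be an arbitrary compact set obtained from one vector by applying polynomials in $T$ or, more generally, operators from a commutative algebra containing $T$. Does the density of $\orb(C,T)$ imply that $T$ is hypercyclic?
\end{question}

There is a projective counterpart. Following Feldman \cite{Fn}, $T$ is \emph{$n$-supercyclic} if some $n$-dimensional subspace has dense orbit. Feldman's examples, which are direct sums, show that this is weaker than supercyclicity; see also \cite{BFS}. On the other hand, the two notions coincide for bilateral weighted shifts \cite{BMshift}.

\begin{question}
Is $T$ supercyclic if a subspace of the form $\spn\{x,Tx,\dots,T^{n-1}x\}$ has dense orbit?
\end{question}

One may also fix the set and let the operator vary. Charpentier and Ernst \cite{CE} call a set $C\subset X$ with $C\setminus\{0\}\neq\emptyset$ a \emph{hypercyclic subset} if every $T\in L(X)$ for which $\orb(C,T)$ is dense is hypercyclic. They call it a \emph{Bourdon-Feldman subset} if the same holds with ``somewhere dense'' in place of ``dense''. A \emph{vector annulus} is a set $[a,b]\T x$, with $x\in X$ and $0<a\leq b<\infty$.

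\begin{Thmuncount}[\textbf{Charpentier-Ernst Theorem} {\cite[Theorem 2.1]{CE}}]
If a finite union of vector annuli has dense orbit under $T\in L(X)$, then $T$ is hypercyclic.
\end{Thmuncount}

They proved the converse in Hilbert spaces for two kinds of sets: finite-dimensional sets, and sets containing a linearly independent sequence whose closed span has infinite codimension. They left open the remaining case, that of almost overcomplete sequences, as well as the case of other Banach spaces.

\begin{question}[{\cite[Question 3]{CE}}]
What are the hypercyclic subsets and the Bourdon-Feldman subsets of a separable Banach space?
\end{question}

\subsection{Statements of the main results}

The sets occurring in Questions 1 and 2 are covered by the following definition.

\begin{definition}
A set $C\subset X$ is \textbf{attached to $T$} if there are a commutative subalgebra $\BB$ of $L(X)$, containing $I$ and $T$, and a vector $x\in X$ such that $C\subset\BB x$.
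\end{definition}

The answers to these two questions are positive, with one necessary proviso: the vectors involved must be cyclic.

\begin{theoA}
Let $T\in L(X)$ and let $C$ be a compact set of cyclic vectors, attached to $T$. If $\orb(C,T)$ is dense in $X$, then $T$ is hypercyclic.
\end{theoA}

\begin{theoB}
Let $T\in L(X)$ and let $E$ be a finite-dimensional subspace, attached to $T$, whose non-zero vectors are cyclic. If $\orb(E,T)$ is dense in $X$, then $T$ is supercyclic.
\end{theoB}

For polynomials in $T$, the proviso is automatic when the point spectrum $\sigma_p(T^*)$ of the adjoint is empty.

\begin{corollary}\label{cor-poly}
Let $T\in L(X)$ and $x\in X$.
\begin{enumerate}
\item If $\sigma_p(T^*)=\emptyset$ and a compact subset of $\spn\orb(x,T)\setminus\{0\}$ has dense orbit, then $T$ is hypercyclic.
\item If $\sigma_p(T^*)=\emptyset$ and a finite-dimensional subspace of $\spn\orb(x,T)$ has dense orbit, then $T$ is supercyclic.
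\item If the polygonal line $\bigcup_{n\geq0}[T^nx,T^{n+1}x]$ is dense, then $T$ is hypercyclic.
\end{enumerate}
\end{corollary}

\begin{remark}
(1) A single non-cyclic vector can destroy both theorems. Let $S$ be $3/2$ times the backward shift on $\ell^2$ and let $y$ be hypercyclic for $S$. Put $T=2\oplus S$ on $\C\oplus\ell^2$, $x=(1,y)$ and $C=\{(T-a)x:|a-2|\leq1\}$. For $a=2-2^{-n}t$ we have
$$T^n(T-a)x=\bigl(t,\ S^n(S-2)y+2^{-n}tS^ny\bigr).$$
As $(S-2)y$ is hypercyclic for $S$ and $2^{-n}\|S^n\|\to0$, the orbit of $C$ is dense. Since $\sigma_p(T^*)=\{2\}$, the only non-cyclic vector of $C$ is $(T-2)x$. Yet $T$ is not even supercyclic, because $2^{-n}T^n$ converges to the projection onto $\C\oplus\{0\}$.\\
(2) Compactness cannot be dropped from Theorem~A. Indeed, \cite[Section 2]{CEM} gives non-hypercyclic operators for which $\Gamma x$ has dense orbit, for every $\Gamma\subset\C\setminus\{0\}$ which is unbounded or accumulates at $0$.\\
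(3) Suppose in Theorem~A that $C=Kx$, where $K$ is a norm-compact set of invertible operators commuting with $T$. Then $x$ itself is hypercyclic. To see this, let $y$ be hypercyclic and write $y=\lim k_jT^{n_j}x$ with $k_j\to k$ in $K$. Then the hypercyclic vector $k^{-1}y$ is the limit of $T^{n_j}x$. Taking scalars for $K$ recovers part (1) of the Charpentier-Ernst-Menet Theorem.\\
(4) We do not know whether Theorems A and B remain true for sets which are not attached to $T$. They do for multipliers of Banach algebras, see Corollary~\ref{cor-mult}.
\end{remark}

Our last result answers Question 3 completely.

\begin{theoC}
Let $X$ be separable and infinite-dimensional, and let $C\subset X$ with $C\setminus\{0\}\neq\emptyset$.
\begin{enumerate}
\item $C$ is a hypercyclic subset if and only if $C\setminus\{0\}$ is contained in a finite union of vector annuli.
\item $C$ is a Bourdon-Feldman subset if and only if $C\setminus\{0\}\subset\Gamma_1x_1\cup\dots\cup\Gamma_Nx_N$, where $x_i\in X$, each $\Gamma_i\subset\C$ is bounded and bounded away from $0$, and each $\Gamma_i\T$ is nowhere dense.
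\end{enumerate}
\end{theoC}

In particular no almost overcomplete sequence is a hypercyclic subset. Neither is any bounded separated sequence, which answers \cite[Question 5]{CE} in every separable Banach space. That question has its origin in \cite{Fc}. The ``if'' parts of Theorem~C are already known; the ``only if'' parts are the new ones.

Let us say what is borrowed in the proofs of Theorems A and B. From \cite{CEM} we take the plan of turning a failure of density into a circle-valued map, and of ruling out this map by its winding along the orbit. Homotopy arguments of this type go back to \cite{CMP}, and characters of compact groups were used in \cite{Shkarin}. The difficulty here is to produce the circle-valued map. If $k_jT^{n_j}x$ converges and the $k_j$ are not invertible, then $T^{n_j}x$ may be unbounded, so the closure of the orbit of $x$ is of no use. We work instead with the closure of the union of the graphs of the $T^n$, which is closely related to the $J$-sets of Costakis and Manoussos \cite{CM}. We show that this closed set defines a subgroup of a group of fractions, with compact quotient.

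The compact group is built in Section 2, and Section 3 completes the proof of Theorem~A. Theorem~B and the corollaries are proved in Section 4, and Theorem~C in Section 5.

\section{Theorem A - Construction of a compact group}

To treat Theorems A and B together, we let $\Gamma$ denote either of the groups $\{1\}$ and $\C\setminus\{0\}$. Both will follow from the next statement.

\begin{theorem}\label{main}
Let $T\in L(X)$ with $\sigma_p(T^*)=\emptyset$, and let $C$ be a compact set of cyclic vectors, attached to $T$. If $\orb(\Gamma C,T)$ is dense, then $\orb(\Gamma y,T)$ is dense for some $y\in X$.
\end{theorem}

We keep these assumptions until the proof of Theorem \ref{main} is complete. Note that $X$ is separable, since it has a cyclic vector, and infinite-dimensional, since $\sigma_p(T^*)=\emptyset$.

Let $C\subset\BB x_0$, and choose $A_0\in\BB$ such that $x:=A_0x_0$ belongs to $C$. The range of $A_0$ contains $\spn\orb(x,T)$, so it is dense. Hence $A_0C$ is again a compact set of cyclic vectors, and $\orb(\Gamma A_0C,T)$ is dense. Moreover $A_0C\subset\BB x$. Replacing $C$ by $A_0C$, we may thus assume that
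$$C\subset\BB x\quad\text{and}\quad x\text{ is cyclic for }T.$$

Let $\PP\subset\BB$ be the algebra of polynomials in $T$, and let $\Sigma$ be the set of elements of $\BB$ with dense range. The following facts are immediate.
\begin{itemize}
\item For $A\in\BB$, the closure of $\PP Ax$ is the closure of the range of $A$. So $Ax$ is cyclic if and only if $A\in\Sigma$, and $Ax=0$ only if $A=0$.
\item $\Sigma$ is a commutative cancellative monoid. It contains $\PP^*:=\PP\setminus\{0\}$, because every $T-a$ has dense range.
\end{itemize}
We equip $\BB$ with the norm $A\mapsto\|Ax\|$, and all topological statements about subsets of $\BB$ refer to this norm. Multiplication by a fixed element of $\BB$ is continuous, $\PP^*$ is dense in $\Sigma$, and
$$K=\{A\in\Sigma:\ Ax\in C\}$$
is compact. We denote by $G$ the abelian group of formal fractions $B/A$, with $A,B\in\Sigma$.

Let $\RR$ be the closure in $X\times X$ of
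$$\{(u,\gamma T^nu):\ u\in X,\ \gamma\in\Gamma,\ n\geq0\}.$$
Our goal is to prove that $\RR=X\times X$. By density, one obtains the same set $\RR$ if $u$ is restricted to $\PP x$. Also, $(Au,Av)\in\RR$ whenever $(u,v)\in\RR$ and $A\in\BB$. The first lemma says that pairs in $\RR$ can be simplified and multiplied like fractions.

\begin{lemma}\label{fractions}
Let $A,B,A',B'\in\Sigma$.
\begin{enumerate}
\item $(Ax,Bx)\in\RR$ if and only if $(A'Ax,A'Bx)\in\RR$.
\item If $(Ax,Bx)\in\RR$ and $(A'x,B'x)\in\RR$, then $(AA'x,BB'x)\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The direct implication was noted above. For the converse, use the cyclicity of $A'x$ to choose $p_j\in\PP$ with $p_jA'x\to x$. The pairs
$$(p_jA'Ax,\ p_jA'Bx)=(Ap_jA'x,\ Bp_jA'x)$$
belong to $\RR$ and converge to $(Ax,Bx)$.

(2) Choose $q_j\in\PP$, $\gamma_j\in\Gamma$ and $n_j\geq0$ such that $(q_jx,\gamma_jT^{n_j}q_jx)\to(A'x,B'x)$. Fix $p\in\PP$, $\gamma\in\Gamma$ and $n\geq0$. The pairs $(pq_jx,\gamma\gamma_jT^{n+n_j}pq_jx)$ belong to $\RR$, and they converge to
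$$(pA'x,\ \gamma T^npB'x)=\bigl(A'(px),\ B'(\gamma T^npx)\bigr).$$
So the last pair belongs to $\RR$. It remains to let $(px,\gamma T^npx)$ tend to $(Ax,Bx)$.
\end{proof}

By (1), the condition $(Ax,Bx)\in\RR$ depends only on the fraction $B/A$. We may therefore define
$$H=\{B/A\in G:\ (Ax,Bx)\in\RR\}.$$
By (2), $H$ is stable under multiplication. It contains $T$ and the operators $\gamma I$, $\gamma\in\Gamma$. We now use the compactness of $C$.

\begin{lemma}\label{group}
We have $G=KH$, and $H$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
Every $y\in X$ is the limit of a sequence $\gamma_jT^{n_j}c_j$ with $\gamma_j\in\Gamma$ and $c_j\in C$, and we may assume that $(c_j)$ converges. Hence for every $y\in X$ there is $c\in C$ with $(c,y)\in\RR$.

Let $B/A\in G$. Choose $p_j\in\PP$ with $p_jAx\to x$, and then $k_j\in K$ with $(k_jx,p_jBx)\in\RR$. Passing to a subsequence, $k_j\to k\in K$. Applying $A$ gives $(Ak_jx,Bp_jAx)\in\RR$, and in the limit $(Akx,Bx)\in\RR$. This means that $B/A\in kH$, so $G=KH$.

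For $s\in H$, put $K_s=\{k\in K:\ (sk)^{-1}\in H\}$. This set is non-empty, because $s^{-1}\in KH$. If $s=B/A$, it is defined by the condition $(Bkx,Ax)\in\RR$, so it is closed. Since $H$ is stable under multiplication, $K_{st}\subset K_s\cap K_t$ for $s,t\in H$. By compactness some $k$ lies in every $K_s$, that is,
$$(sk)^{-1}\in H\quad\text{for all }s\in H.$$
The choice $s=I$ gives $k^{-1}\in H$. For $h\in H$, the choice $s=hk^{-1}$ then gives $h^{-1}\in H$.
\end{proof}

Let $Q=G/H$ and let $\pi:G\to Q$ be the quotient map. By Lemma \ref{group}, $\pi$ maps $K$ onto $Q$, and we give $Q$ the quotient topology coming from $K$. We shall use Ellis' theorem \cite{Ellis}: a group with a compact Hausdorff topology for which multiplication is separately continuous is a topological group.

\begin{proposition}\label{compact}
$Q$ is a compact Hausdorff abelian topological group, and $\pi$ is continuous on $\Sigma$.
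\end{proposition}

\begin{proof}
For $k,k'\in K$, we have $\pi(k)=\pi(k')$ if and only if $(kx,k'x)\in\RR$. So $Q$ is the quotient of a compact metric space by a closed equivalence relation, and it is compact Hausdorff.

Let $A_j\to A$ in $\Sigma$, and choose $k_j\in K$ with $\pi(k_j)=\pi(A_j)$, that is, $(k_jx,A_jx)\in\RR$. Every subsequence has a further subsequence along which $k_j$ tends to some $k\in K$. Then $(kx,Ax)\in\RR$, so along this subsequence
$$\pi(A_j)=\pi(k_j)\longrightarrow\pi(k)=\pi(A).$$
Thus $\pi$ is continuous on $\Sigma$.

For fixed $A\in K$, the map $k\mapsto\pi(Ak)$ is therefore continuous on $K$. By definition of the quotient topology, multiplication by $\pi(A)$ is continuous on $Q$. Since $\pi(K)=Q$, Ellis' theorem applies.
\end{proof}

\section{Theorem A - The winding number argument}

Let $\chi$ be a continuous character of $Q$. The map
$$\Lambda=\chi\circ\pi:\Sigma\longrightarrow\T$$
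is continuous and multiplicative, and it equals $1$ at $T$ and at $\gamma I$ for $\gamma\in\Gamma$. It takes the place of the map of the same name in \cite{CEM}. We are going to show that it is constant.

\begin{lemma}\label{lift}
There is a continuous function $\varphi:\PP^*\to\R$ such that $\Lambda=e^{2\pi i\varphi}$ on $\PP^*$ and
\begin{equation}\label{additive}
\varphi(pq)=\varphi(p)+\varphi(q),\qquad\varphi(\gamma I)=0\qquad(p,q\in\PP^*,\ \gamma\in\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
The set $\PP^*$ is an infinite-dimensional normed space with the origin removed, so it is connected and locally path-connected. Any loop in $\PP^*$ is homotopic to a closed polygon. This polygon lies in a finite-dimensional subspace, and it can be contracted along straight lines to a point outside that subspace without meeting $0$. Hence $\PP^*$ is simply connected, and $\Lambda$ has a continuous lift $\varphi$ with $\varphi(I)=0$.

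For fixed $p$, the function $q\mapsto\varphi(pq)-\varphi(p)-\varphi(q)$ is continuous, integer-valued and zero at $I$. So it vanishes. Likewise $\gamma\mapsto\varphi(\gamma I)$ is continuous and integer-valued on the connected set $\Gamma$, and zero at $1$.
\end{proof}

The integer $\varphi(T)$ is the winding number of $\Lambda$ along the segment $[I,T]$. By \eqref{additive}, the winding number along the polygon $I,T,\dots,T^n$ is $n\varphi(T)$, so it never changes sign. The next two lemmas show that this is incompatible with the density of $\orb(\Gamma C,T)$, unless $\varphi=0$.

\begin{lemma}\label{oneside}
The function $\varphi$ is bounded above or bounded below.
\end{lemma}

\begin{proof}
For $k\in K$, choose $0<r_k<\|kx\|$ such that $|\Lambda(A)-\Lambda(k)|<1$ whenever $A\in\Sigma$ and $\|Ax-kx\|<r_k$. The set $\{p\in\PP:\|px-kx\|<r_k\}$ is convex and does not contain $0$, and $\Lambda$ maps it into a proper arc of $\T$. Hence $\varphi$ is bounded on this set.

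Finitely many of the balls $B(kx,r_k)$ cover $C$. If $O$ is their union, there is $M$ such that $|\varphi(p)|\leq M$ whenever $p\in\PP$ and $px\in O$. Consider
$$D=\{\gamma T^np:\ \gamma\in\Gamma,\ n\geq0,\ p\in\PP,\ px\in O\}\subset\PP^*.$$
Since $O\cap\PP x$ is dense in $O$, the closure of $Dx$ contains $\orb(\Gamma C,T)$. Therefore $D$ is dense in $\PP^*$. On $D$ we have
$$\varphi(\gamma T^np)=n\varphi(T)+\varphi(p).$$
By continuity, $\varphi\geq-M$ on $\PP^*$ if $\varphi(T)\geq0$, and $\varphi\leq M$ on $\PP^*$ if $\varphi(T)\leq0$.
\end{proof}

\begin{lemma}\label{twosides}
If $\varphi\neq0$, then $\varphi$ is neither bounded above nor bounded below.
\end{lemma}

\begin{proof}
Suppose that $\varphi(p)\neq0$. Since $px$ is cyclic, there is $q\in\PP^*$ with $qp$ so close to $I$ that $|\varphi(qp)|<|\varphi(p)|$. By \eqref{additive}, $\varphi(p)$ and $\varphi(q)$ have opposite signs. So one of the sequences $\varphi(p^m)=m\varphi(p)$ and $\varphi(q^m)=m\varphi(q)$ tends to $+\infty$, and the other to $-\infty$.
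\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{oneside} and \ref{twosides}, $\varphi=0$. Thus $\Lambda=1$ on $\PP^*$, hence on $\Sigma$ by density, and $\chi$ is trivial. The continuous characters of a compact Hausdorff abelian group separate its points, so $Q$ is trivial and $H=G$.

It follows that $(px,qx)\in\RR$ for all $p,q\in\PP^*$, and therefore $\RR=X\times X$. In other words, for every non-empty open set $V\subset X$, the open set $\bigcup_{\gamma,n}(\gamma T^n)^{-1}(V)$ is dense. Let $V$ run through a countable base. By the Baire category theorem some $y$ belongs to all these sets, and $\orb(\Gamma y,T)$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{main} with $\Gamma=\{1\}$, it suffices to check that $\sigma_p(T^*)=\emptyset$. Suppose that $T^*f=\lambda f$ with $f\neq0$. The functional $f$ does not vanish at any cyclic vector, so $0<a\leq|f|\leq b$ on $C$ for some constants $a,b$. Since $f(T^nc)=\lambda^nf(c)$, the set $f(\orb(C,T))$ is bounded if $|\lambda|\leq1$, and bounded away from $0$ if $|\lambda|\geq1$. In neither case is it dense in $\C$, a contradiction.
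\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
There is nothing to prove if $\dim E=1$. If $\dim E\geq2$, an eigenvector of $T^*$ would vanish at some non-zero vector of $E$, and this vector could not be cyclic. So $\sigma_p(T^*)=\emptyset$. We apply Theorem \ref{main} with $\Gamma=\C\setminus\{0\}$ and with the unit sphere of $E$ as the set $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-poly}]
In each of the three cases the dense set is contained in $\spn\orb(x,T)$, so $x$ is cyclic. If $\sigma_p(T^*)=\emptyset$, every non-zero polynomial in $T$ has dense range, and so every non-zero vector of $\spn\orb(x,T)$ is cyclic. Thus (1) and (2) follow from Theorems A and B.

For (3), note that $X$ cannot have an eigenfunctional. Indeed, suppose that $T^*f=\lambda f$ with $f\neq0$. The image of the polygonal line under $f$ is
$$\{\lambda^n(1-t+t\lambda)f(x):\ n\geq0,\ 0\leq t\leq1\}.$$
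If $\lambda$ is real, this set lies on a real line. If not, $|1-t+t\lambda|$ stays between two positive constants, and the set is bounded or bounded away from $0$. So it is never dense in $\C$. Hence $\sigma_p(T^*)=\emptyset$. In particular $X$ is infinite-dimensional, so $x$ and $Tx$ are linearly independent, and (1) applies to the segment $[x,Tx]$.
\end{proof}

For some operators, every set is attached up to a harmless change. Recall that a \emph{multiplier} of a commutative Banach algebra $X$ is an operator $T\in L(X)$ such that $T(uv)=(Tu)v$. Shkarin \cite{Shkalg} showed that a multiplier can be hypercyclic.

\begin{corollary}\label{cor-mult}
Let $T$ be a multiplier of a commutative Banach algebra $X$ in which the products span a dense subspace. If a compact set of cyclic vectors has dense orbit, then $T$ is hypercyclic. If $T$ is $n$-supercyclic, then either $T$ is supercyclic or it has a non-trivial closed invariant subspace.
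\end{corollary}

\begin{proof}
The operators $I$, $T$ and $L_u:v\mapsto uv$, $u\in X$, generate a commutative algebra $\BB$. Let $x$ be cyclic. The range of $L_x$ contains $(px)v=x(pv)$ for every $v\in X$ and every polynomial $p$ in $T$, so it is dense. Hence $L_x$ preserves cyclic vectors and sets with dense orbit. Its range is contained in $\BB x$, because $L_xv=L_vx$.

The first assertion now follows from Theorem~A applied to $L_xC$. For the second, let $E$ be an $n$-dimensional subspace with dense orbit. If $T$ has no non-trivial closed invariant subspace, all non-zero vectors are cyclic, and Theorem~B applies to $L_xE$.
\end{proof}

\section{Proof of Theorem C}

In this section $X$ is separable and infinite-dimensional. The ``if'' part of (1) is the Charpentier-Ernst Theorem. For the ``if'' part of (2), suppose that $\orb(C,T)$ is somewhere dense. Then one of the sets $\orb(\Gamma_ix_i,T)$ is somewhere dense, and part (2) of the Charpentier-Ernst-Menet Theorem applies.

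The ``only if'' parts rest on operators of the form $\lambda\oplus S$, as in \cite{BBP} and \cite{CEM}. Given $f\in X^*\setminus\{0\}$, we put $Y=\ker f$, fix $e$ with $f(e)=1$, and let $P$ be the projection onto $Y$ along $e$. Every separable infinite-dimensional Banach space supports a topologically mixing operator \cite{Grivaux}. We fix such an operator $S$ on $Y$. Mixing can be expressed as follows:
\begin{equation}\label{mixing}
\text{for all }v,y\in Y,\text{ there are }w_n\in Y\text{ with }w_n\to v\text{ and }S^nw_n\to y.
\end{equation}
For $\lambda,\mu\in\C$ we define
$$T_{\lambda,\mu}(te+y)=\lambda te+\mu Sy\qquad(t\in\C,\ y\in Y).$$
The adjoint of $T_{\lambda,\mu}$ has the eigenvector $f$, so no operator similar to $T_{\lambda,\mu}$ is hypercyclic. We write $GL(X)$ for the set of invertible operators and $g\otimes z$ for the operator $u\mapsto g(u)z$.

\begin{lemma}\label{baire}
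Let $\VV$ be the intersection of $GL(X)$ with a closed affine subspace of $L(X)$ containing $I$. Assume that, for every non-empty open set $O\subset X$, the set
$$\VV_O=\{V\in\VV:\ \orb(VC,T_{\lambda,\mu})\cap O\neq\emptyset\}$$
is norm dense in $\VV$. Then $C$ is not a hypercyclic subset.
\end{lemma}

\begin{proof}
$\VV$ is a Baire space and the sets $\VV_O$ are open in it. Letting $O$ run through a countable base, we find $V\in\VV$ such that $\orb(VC,T_{\lambda,\mu})$ is dense. Then $C$ has dense orbit under the non-hypercyclic operator $V^{-1}T_{\lambda,\mu}V$.
\end{proof}

We distinguish two cases, according to the size of the set of directions
$$U=\{c/\|c\|:\ c\in C\setminus\{0\}\}.$$

\begin{proposition}\label{noncompact}
If $U$ is not relatively compact, then $C$ is not a hypercyclic subset.
\end{proposition}

\begin{proof}
Choose $\delta>0$ and $c_j\in C\setminus\{0\}$ such that the vectors $u_j=c_j/\|c_j\|$ are at mutual distances at least $\delta$. Let $\xi\in X^{**}$ be a weak$^*$ cluster point of $(u_j)$. Bounded subsets of $\C\xi$ are relatively compact, so $\dist(u_j,\C\xi)\geq\delta/3$ for all large $j$. This distance is the norm of the restriction of $u_j$ to $\ker\xi\subset X^*$. So for large $j$ there is $g_j\in X^*$ with
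$$\xi(g_j)=0,\qquad g_j(u_j)=1,\qquad\|g_j\|\leq4/\delta.$$
Choose $f\neq0$ in $\ker\xi$. We apply Lemma \ref{baire} to $T_{2,1}$ and
$$\VV=\{V\in GL(X):\ \xi(f\circ V)=0\}.$$

Let $V\in\VV$, let $O$ be an open set containing a point $te+y$, and let $\varepsilon>0$. Since $\xi(f\circ V)=0$, we can fix a large $j$ with $|f(Vu_j)|<\varepsilon$. By \eqref{mixing}, there are $w_n\to PVc_j$ with $S^nw_n\to y$. Put
$$V_n=V+g_j\otimes\frac{2^{-n}te+w_n-Vc_j}{\|c_j\|}.$$
Then $\xi(f\circ V_n)=0$, and $V_n-V$ tends to $-f(Vu_j)\,g_j\otimes e$, whose norm is at most $4\varepsilon\|e\|/\delta$. Moreover
$$T_{2,1}^nV_nc_j=te+S^nw_n\longrightarrow te+y.$$
If $\varepsilon$ is small and $n$ is large, $V_n$ thus belongs to $\VV_O$ and is as close to $V$ as we wish.
\end{proof}

In the other case we can no longer prescribe the values of $f$ on $C$, and we adjust $\lambda$ instead.

\begin{lemma}\label{scalar}
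Let $(a_j)$ be a sequence of non-zero complex numbers with $|a_j|\to0$ or $|a_j|\to\infty$. There is $\lambda\neq0$ such that, for every $t\neq0$, we have $\lambda^{n_k}a_{j_k}\to t$ for some sequences $n_k\to\infty$ and $j_k\to\infty$.
\end{lemma}

\begin{proof}
Let $\Omega=\{|\lambda|>1\}$ if $|a_j|\to0$, and $\Omega=\{0<|\lambda|<1\}$ otherwise. For $N\geq1$ and a non-empty open set $\Theta\subset\C\setminus\{0\}$, the set
$$\{\lambda\in\Omega:\ \lambda^na_j\in\Theta\text{ for some }n,j\geq N\}$$
is open. By the Baire category theorem, it suffices to show that it is dense in $\Omega$.

Let $\lambda_0\in\Omega$ and $t\in\Theta$, and let $n_j$ be the integer part of $\log|t/a_j|/\log|\lambda_0|$. Then $n_j\to\infty$ and $|t/a_j|^{1/n_j}\to|\lambda_0|$. The arguments of the $n_j$-th roots of $t/a_j$ are spaced by $2\pi/n_j$, so we can choose such roots converging to $\lambda_0$.
\end{proof}

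\begin{proposition}\label{relcompact}
Assume that $U$ is relatively compact and that $C\setminus\{0\}$ is not contained in a finite union of vector annuli. Then $C$ is not a hypercyclic subset.
\end{proposition}

\begin{proof}
Either the norms of the vectors of $C\setminus\{0\}$ are not confined to a compact subset of $(0,\infty)$, or they are and $C\setminus\{0\}$ meets infinitely many complex lines through $0$. Hence there are $c_j\in C\setminus\{0\}$ such that $c_j/\|c_j\|$ converges to some $u$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\|c_j\|$ tends to $0$ or to $\infty$.
\item[(b)] $\|c_j\|$ has a finite non-zero limit, and no $c_j$ belongs to $\C u$.
\end{enumerate}
In case (a), choose $f$ with $f(u)\neq0$. After discarding finitely many terms, $f(c_j)\neq0$ for all $j$. In case (b), choose $f$ with $f(u)=0$ and $f(c_j)\neq0$ for all $j$. This is possible by the Baire category theorem in the annihilator of $u$.

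In both cases Lemma \ref{scalar} applies to $a_j=f(c_j)$ and provides a number $\lambda$. We set
$$(\mu,m_j)=(\lambda,a_j)\ \text{ in case (a)},\qquad(\mu,m_j)=(1,1)\ \text{ in case (b)}.$$
Then $d_j=c_j/m_j$ converges to a non-zero vector $d$. Fix $g\in X^*$ with $g(d)=1$. We apply Lemma \ref{baire} to $T_{\lambda,\mu}$ and
$$\VV=\{V\in GL(X):\ f\circ V=f\}.$$

Let $V\in\VV$, and let $O$ be a non-empty open set. It contains a point $te+y$ with $t\neq0$. Choose $n_k,j_k\to\infty$ with $\lambda^{n_k}a_{j_k}\to t$. Then $\mu^{n_k}m_{j_k}$ tends to a non-zero limit $\tau$, equal to $t$ in case (a) and to $1$ in case (b). By \eqref{mixing}, there are $w_k\to PVd$ in $Y$ with $S^{n_k}w_k\to y/\tau$. For large $k$, put
$$V_k=V+g\otimes\frac{w_k-PVd_{j_k}}{g(d_{j_k})}.$$
Then $V_k\to V$, $f\circ V_k=f$ and $PV_kd_{j_k}=w_k$. Consequently
$$T_{\lambda,\mu}^{n_k}V_kc_{j_k}=\lambda^{n_k}a_{j_k}e+\mu^{n_k}m_{j_k}S^{n_k}w_k\longrightarrow te+y,$$
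so $V_k\in\VV_O$ for large $k$.
\end{proof}

Propositions \ref{noncompact} and \ref{relcompact} complete the proof of part (1) of Theorem~C.

\begin{proof}[End of the proof of part (2)]
A Bourdon-Feldman subset $C$ is a hypercyclic subset. By (1), we can write $C\setminus\{0\}=\Gamma_1x_1\cup\dots\cup\Gamma_Nx_N$, where $x_i\neq0$ and each $\Gamma_i$ is bounded and bounded away from $0$. Suppose that some $\Gamma_i\T$ is somewhere dense.

Take any $f\neq0$, and let $\omega\in\T$ not be a root of unity. Every non-empty open arc of $\T$ contains $\omega^n$ for infinitely many $n$. By \eqref{mixing} and the Baire category theorem, there is therefore $y\in Y$ such that the orbit of $e+y$ under $T_{\omega,1}$ is dense in $\T e+Y$. The closure of $\orb(\Gamma_i(e+y),T_{\omega,1})$ then contains $\overline{\Gamma_i\T}\,e+Y$, which has non-empty interior.

Choose $V\in GL(X)$ with $Vx_i=e+y$. The operator $V^{-1}T_{\omega,1}V$ is not hypercyclic, while the orbit of $C$ under it is somewhere dense. This contradiction ends the proof.
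\end{proof}

\end{document}
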